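\documentclass[11pt, leqno]{amsart}

\usepackage{amsmath, amsthm, amssymb, amsfonts}
\usepackage{a4wide}

\numberwithin{equation}{section}

\newcommand{\id}{\mathord{\operatorname{id}}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Core}{\operatorname{Core}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Highly transitive actions by bending along an edge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We give a short proof of a theorem of Fima, Moon and Stalder: a countable group acting without inversion on a non-trivial tree, with infinite vertex stabilizers and highly core-free edge stabilizers, has a faithful and highly transitive action. The action is obtained by bending a free action along one edge with a single involution. The proof needs neither Bass-Serre theory nor the Baire category theorem, and it does not distinguish amalgamated free products from HNN-extensions.
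\end{abstract}

\maketitle

\noindent Let $X$ be an infinite countable set and $S(X)$ its permutation group. A group acts \textit{highly transitively} on $X$ when, for each $k\geq 1$, it can send any $k$-tuple of distinct points to any other.

\vspace{0.2cm}

\noindent Faithful actions of this kind were found for non-abelian free groups by T.P. McDonough \cite{McD77}, and J.D. Dixon \cite{Di90} later produced them by Baire category. Free products were treated by A.M.W. Glass and S.H. McCleary \cite{GM91}, S.V. Gunhouse \cite{Gu92}, K.K. Hickin \cite{Hi92}, and S. Moon and Y. Stalder \cite{MS13}, and surface groups by D. Kitroser \cite{Ki12}.

\vspace{0.2cm}

\noindent P. Fima, S. Moon and Y. Stalder \cite{FMS15} then proved the two theorems below, which are Theorem A and Theorem 4.1 of their paper. In both, $\Gamma$ is a countable group acting without inversion on a tree that has at least one edge. An \textit{icc} group is an infinite group whose non-trivial conjugacy classes are all infinite. Highly core-free subgroups are recalled in Definition \ref{defhcf}.

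\begin{theoA}
Suppose that each edge has a finite stabilizer and each vertex an icc stabilizer. Then $\Gamma$ acts faithfully and highly transitively on some infinite countable set.
\end{theoA}

\begin{theoB}
The same conclusion holds if each vertex has an infinite stabilizer, and the stabilizer of each edge is highly core-free in the stabilizers of its two endpoints.
\end{theoB}

\noindent Their proof uses Bass-Serre theory to write $\Gamma$ as an HNN-extension or as an amalgamated free product. In each of the two cases, it sets up a Polish space of actions and shows, by separate approximation arguments, that high transitivity and faithfulness are generic.

\vspace{0.2cm}

\noindent More general results are now available, with much longer proofs. Theorem A follows from the work of M. Hull and D. Osin \cite{HO16} on acylindrically hyperbolic groups, combined with that of A. Minasyan and D. Osin \cite{MO15}. Both theorems follow from the characterization obtained by Fima, F. Le Ma\^itre, Moon and Stalder \cite{FLMS22}, whose proof again uses Baire category and treats the two cases separately.

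\vspace{0.2cm}

\noindent The purpose of this note is to prove Theorems A and B by one direct construction. It rests on two observations. First, a formula read off the tree deforms any action of $\Gamma$ so that the stabilizer of one end of an edge acts as before, while the action of the stabilizer of the other end is conjugated by a permutation $c$. This is all we need to know about $\Gamma$, so the quotient graph plays no role. Second, if we start from a free action and set aside finitely many points in each orbit, then the countably many requirements on $c$ can be placed on disjoint sets. They do not interact, so no approximation is needed, and we can write down an involution $c$ that meets them all.

\vspace{0.2cm}

\noindent Several ingredients are borrowed. The use of a free action with infinitely many orbits, the separation of points in Lemma \ref{push}, and the idea of exchanging orbits of the edge stabilizer all come from \cite{FMS15}, whose Lemma 3.1 is the closest earlier argument. The deformation is the classical bending of representations, due to W. Thurston and to D. Johnson and J.J. Millson \cite{JM87}, applied here with values in $S(X)$. We reprove what we use. The only result quoted in the proofs of Theorems A and B is B.H. Neumann's covering lemma, and Theorem B does not need it.

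\vspace{0.2cm}

\noindent Section 1 extracts the one property of the stabilizers that matters, and Section 2 describes bending. Theorems A and B are proved in Section 3. Section 4, on which the proofs do not depend, compares the construction with earlier work and recovers the genericity statements of \cite{FMS15}.

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Highly core-free subgroups and free actions}
%%%%%%%%%%%%%%%%%%%%%%%%%%

\noindent Given groups $\Sigma<H$ and a non-empty subset $E\subset H$, put $\Core_E(\Sigma)=\bigcap_{h\in E}h^{-1}\Sigma h$.

\begin{definition}[{\cite[Definition 1.1]{FMS15}}]\label{defhcf}
The subgroup $\Sigma$ is \textit{highly core-free} in $H$ if, whenever non-empty subsets $E_1,\ldots,E_n\subset H$, with $n\geq 1$, cover all but finitely many cosets $\Sigma h$, one of the groups $\Core_{E_k}(\Sigma)$ is trivial.
\end{definition}

\noindent We work with the following property of $\Sigma<H$.
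\begin{equation}\tag{$*$}\label{star}
\text{For each finite }S\subset H\setminus\{1\},\text{ infinitely many cosets }\Sigma h\text{ satisfy }hSh^{-1}\cap\Sigma=\emptyset.
\end{equation}
The equality depends only on the coset of $h$. Note that \eqref{star} forces $\Sigma$ to have infinite index.

\begin{lemma}\label{hyp}
Let $H$ be infinite. Then \eqref{star} holds if $\Sigma$ is highly core-free in $H$, and also if $\Sigma$ is finite and $H$ is icc.
\end{lemma}

\begin{proof}
Suppose that \eqref{star} fails for some $S$. Then $\Sigma\neq\{1\}$, since $H$ is infinite, and the sets $E_s=\{h\in H\,:\,hsh^{-1}\in\Sigma\}$, for $s\in S$, cover all but finitely many cosets of $\Sigma$.

\vspace{0.2cm}

\noindent We have $s\in\Core_{E_s}(\Sigma)$ when $E_s\neq\emptyset$, and $\Core_{\{1\}}(\Sigma)=\Sigma$. So the non-empty sets $E_s$, together with $\{1\}$, show that $\Sigma$ is not highly core-free.

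\vspace{0.2cm}

\noindent If $\Sigma$ is finite, each $E_s$ is a union of at most $|\Sigma|$ cosets of the centralizer of $s$. Thus $H$ is covered by finitely many cosets of these centralizers and of $\Sigma$. By Neumann's lemma \cite[Lemma 4.1]{Ne54}, when finitely many cosets of subgroups cover a group, one of the subgroups has finite index. Here it must be a centralizer, so $H$ is not icc.
\end{proof}

\begin{lemma}\label{push}
Let $\Sigma<H$ satisfy \eqref{star}, let $H$ act freely on a set $X$, and let $R\subset X$ meet each $H$-orbit in a finite set. Given distinct points $x_1,\ldots,x_k\in X$, there is $h\in H$ such that the orbits $\Sigma hx_1,\ldots,\Sigma hx_k$ are distinct and do not meet $R$.
\end{lemma}

\begin{proof}
The set $S=\{s\in H\,:\,sx_i=x_j\text{ for some }i\neq j\}$ is finite, by freeness, and does not contain $1$. If $\sigma hx_i=hx_j$ with $\sigma\in\Sigma$ and $i\neq j$, then $\sigma\in hSh^{-1}$. Hence \eqref{star} gives infinitely many cosets $\Sigma h$ for which the orbits $\Sigma hx_i$ are distinct. By freeness again, for each $i$ only finitely many cosets $\Sigma h$ are such that $\Sigma hx_i$ meets $R$.
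\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Bending along an edge}
%%%%%%%%%%%%%%%%%%%%%%%%%%

\noindent Let $\Gamma$ act without inversion on a tree, and fix an edge $e$, oriented from $v$ to $w$. We write $\overline{f}$ for the reverse of an edge $f$, and $\Gamma_e,\Gamma_v,\Gamma_w$ for the stabilizers. Let $\Gamma$ also act on a set $X$. We identify an element of $\Gamma$ with the permutation of $X$ it induces.

\begin{lemma}\label{bend}
To each $c\in S(X)$ commuting with $\Gamma_e$ one can associate a homomorphism $\pi_c\,:\,\Gamma\rightarrow S(X)$, in such a way that the following hold.
\begin{enumerate}
\item $\pi_c(g)=g$ for $g\in\Gamma_v$, and $\pi_c(g)=cgc^{-1}$ for $g\in\Gamma_w$.
\item For each $g\in\Gamma$ there is a finite set $D_g\subset\Gamma$, independent of $c$ and $X$, such that $\pi_c(g)x=gx$ whenever $c$ fixes every point of $D_gx$.
\end{enumerate}
\end{lemma}

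\begin{proof}
For $g\in\Gamma$, label the edge $ge$ by $gcg^{-1}$ and the edge $g\overline{e}$ by $gc^{-1}g^{-1}$. Label all other edges by $\id$. The labels are well defined because $c$ commutes with $\Gamma_e$ and there is no inversion. For vertices $p,q$, let $c(p,q)$ be the product, from left to right, of the labels along a path from $p$ to $q$. Opposite edges have inverse labels and we are in a tree, so the choice of path is irrelevant. Therefore
$$c(p,q)\,c(q,r)=c(p,r)\quad\text{and}\quad c(gp,gq)=g\,c(p,q)\,g^{-1}.$$
Define
\begin{equation}\label{formula}
\pi_c(g)=c(v,gv)\,g.
\end{equation}
This is a homomorphism, since $\pi_c(g)\pi_c(h)=c(v,gv)\,c(gv,ghv)\,gh=\pi_c(gh)$.

\vspace{0.2cm}

\noindent If $gv=v$, then $\pi_c(g)=g$. If $gw=w$, then $c(v,gv)=c(v,w)\,c(gw,gv)=c\,gc^{-1}g^{-1}$, and so $\pi_c(g)=cgc^{-1}$. This proves (1).

\vspace{0.2cm}

\noindent For (2), let $g_1,\ldots,g_l\in\Gamma$ be such that the translates of $e$ or $\overline{e}$ on the geodesic from $v$ to $gv$ are the $g_je$ or $g_j\overline{e}$. Put $D_g=\{g_1^{-1}g,\ldots,g_l^{-1}g\}$. If $c$ fixes every point of $D_gx$, then every factor $g_jc^{\pm1}g_j^{-1}$ of $c(v,gv)$ fixes $gx$.
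\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Construction of the action}
%%%%%%%%%%%%%%%%%%%%%%%%%%

\noindent Under the hypotheses of Theorem A or of Theorem B, pick any edge $e$, from $v$ to $w$. By Lemma \ref{hyp}, property \eqref{star} holds for $\Gamma_e<\Gamma_v$ and for $\Gamma_e<\Gamma_w$, and in particular $\Gamma_e\neq\Gamma_w$. Both theorems are therefore special cases of the next one.

\begin{theorem}\label{Main}
Let a countable group $\Gamma$ act without inversion on a tree. Suppose that, for one edge $e$ from $v$ to $w$, the inclusion $\Gamma_e<\Gamma_v$ satisfies \eqref{star} and $\Gamma_e\neq\Gamma_w$. Then $\Gamma$ acts faithfully and highly transitively on some infinite countable set.
\end{theorem}

\begin{proof}
Put $\Sigma=\Gamma_e$ and choose $\tau\in\Gamma_w\setminus\Sigma$. Let $X$ be the disjoint union of free $\Gamma$-orbits $\Gamma u_g$, for $g\in\Gamma$, and $\Gamma z_m$, for $m\in\N$. With $D_g$ as in Lemma \ref{bend}, set aside
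$$R=\bigcup_{g\in\Gamma}D_gu_g\ \cup\ \bigcup_{m\in\N}\{z_m,\tau z_m\}.$$
This set meets each $\Gamma$-orbit in a finite set.

\vspace{0.2cm}

\noindent\textbf{The involution.} Enumerate the tuples $(x_1,\ldots,x_k,y_1,\ldots,y_k)$ of $2k$ distinct points of $X$, for all $k\geq1$. For each tuple in turn, Lemma \ref{push} provides $h\in\Gamma_v$ such that the $2k$ orbits $\Sigma hx_i$, $\Sigma hy_i$ are distinct, and meet neither $R$ nor the finitely many points $hx_i$, $hy_i$ obtained from earlier tuples. List all the pairs $(hx_i,hy_i)$ so obtained as $(p_m,q_m)_{m\in\N}$. By these choices, and because $\tau\notin\Sigma$, the orbits
$$\Sigma p_m,\quad\Sigma q_m,\quad\Sigma z_m,\quad\Sigma\tau z_m\qquad(m\in\N)$$
are pairwise distinct. As $\Sigma$ acts freely, the exchanges
$$\sigma p_m\longleftrightarrow\sigma z_m,\qquad\sigma q_m\longleftrightarrow\sigma\tau z_m\qquad(\sigma\in\Sigma,\ m\in\N)$$
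define an involution $c\in S(X)$, equal to the identity elsewhere, which commutes with $\Sigma$. We show that $\pi_c$ is the required action.

\vspace{0.2cm}

\noindent\textbf{High transitivity.} By Lemma \ref{bend}(1), for every $m$,
$$\pi_c(\tau)p_m=c\tau c^{-1}p_m=c\tau z_m=q_m.$$
Hence, if $h\in\Gamma_v$ is the element chosen for $(x_1,\ldots,x_k,y_1,\ldots,y_k)$, then $\pi_c(h^{-1}\tau h)x_i=y_i$ for all $i$. So a $k$-tuple of distinct points can be sent to any such tuple disjoint from it. For two arbitrary $k$-tuples of distinct points, pass through a third one disjoint from both.

\vspace{0.2cm}

\noindent\textbf{Faithfulness.} Let $g\neq1$. The points of $D_gu_g$ lie in $R$ and outside the orbits $\Gamma z_m$, so $c$ fixes them. Lemma \ref{bend}(2) gives $\pi_c(g)u_g=gu_g\neq u_g$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Links with earlier proofs}
%%%%%%%%%%%%%%%%%%%%%%%%%%

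\noindent Formula \eqref{formula} contains both families of actions used in \cite{FMS15}. For an amalgamated free product $\Gamma_v*_{\Gamma_e}\Gamma_w$, it conjugates the second factor by $c$. For an HNN-extension with base $H=\Gamma_v$ and stable letter $t$, take for $e$ the edge from $v$ to $tv$. Then $\pi_c$ leaves $H$ unchanged and sends $t$ to $ct$. The second case needs no argument of its own because we obtain high transitivity from $H$ and an element $\tau$ of $tHt^{-1}$, instead of from $H$ and $t$.

\vspace{0.2cm}

\noindent The genericity of faithful and highly transitive actions, established for these two families in the proofs of \cite[Theorems 2.2 and 3.2]{FMS15}, also follows from the construction.

\begin{proposition}
Under the hypotheses of Theorem \ref{Main}, let $X$ be a countable free $\Gamma$-set with infinitely many orbits, and let $Z$ be the centralizer of $\Sigma=\Gamma_e$ in $S(X)$, with the topology of pointwise convergence. The elements $c\in Z$ for which $\pi_c$ is faithful and highly transitive form a dense $G_\delta$.
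\end{proposition}

\begin{proof}
By \eqref{formula}, each $\pi_c(g)$ depends continuously on $c$, so the set is a $G_\delta$. Let $c_0\in Z$, let $F\subset X$ be finite, and put $Y=\Sigma(F\cup c_0F)$. Since $Y$ is a finite union of free $\Sigma$-orbits, the restriction of $c_0$ to $\Sigma F$ extends to a permutation $c_1$ of $Y$ commuting with $\Sigma$. Repeat the proof of Theorem \ref{Main}, taking the points $u_g$, $z_m$ in distinct $\Gamma$-orbits that miss $Y$, and adding $F\cup c_0F$ to $R$. The resulting $c$ is the identity on $Y$, and its values on $Y$ are not used in checking high transitivity or faithfulness. Replacing it by $c_1$ on $Y$ gives an element of our set that agrees with $c_0$ on $F$.
\end{proof}

\begin{remark}
Theorem \ref{Main} asks less than Theorem B, since it concerns a single edge and requires \eqref{star} at only one of its ends. It does not give new groups, as it falls under \cite[Corollary F]{FLMS22} after passing to the minimal subtree. We do not recover the full characterization of \cite{FLMS22}, which covers, for instance, locally finite trees, where \eqref{star} fails. We also leave aside the supplementary statements on amenable actions in \cite[Theorems 2.2 and 3.2]{FMS15}, which are not part of Theorems A and B.
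\end{remark}

\end{document}
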